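\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Bounded brackets and real-analytic integrability]
{Bounded Poisson brackets and real-analytic integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler found a real-analytic metric on $\T^2\times\Sph^2$ whose geodesic flow
is smoothly, but not real-analytically, integrable, has zero entropy, and has a
dense set of recurrent points on the universal cover. This note gives an
elementary proof of his theorem, which needs neither Ta\u{\i}manov's theorem
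nor action-angle variables. The proof shows more: every real-analytic first
integral is functionally dependent on three explicit ones.
\end{abstract}

\maketitle

\section{Introduction}

Ta\u{\i}manov~\cite{Tai} shows that real-analytic integrability of a geodesic
flow restricts the fundamental group of the manifold. Butler~\cite{Bu00} shows
that smoothly integrable flows escape these restrictions. In~\cite{Bu06} he
shows that the two kinds of integrability differ even on $\T^2\times\Sph^2$,
where the product metric is real-analytically integrable. The present note
proves the latter result directly from the equations of motion.

Butler's example is as follows. Let $E_1$ be the principal $\SO_2$-bundle over
$\T^2$ with even Euler number $k\neq0$, and let
$\Sigma=E_1\times_{\SO_2}\Sph^2$ be the associated sphere bundle. The manifold
$E_1$ is a quotient of the Heisenberg group, and the product of a left-invariant
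metric with the round metric of $\Sph^2$ induces a real-analytic metric $\g$ on
$\Sigma$ (see section~\ref{ssec:ham}). Let $\varphi$ be the geodesic flow,
$S\Sigma$ the unit cotangent bundle and $\tilde\Sigma$ the universal cover.

\begin{thm}[{Butler \cite[Theorem 1.1]{Bu06}}]\label{thm:a}
For the compact $4$-manifold $(\Sigma,\g)$:
\begin{enumerate}
\item $\varphi$ is both completely and non-commutatively integrable by smooth
integrals, and it is integrable in neither sense by real-analytic integrals;
\item the bundle $\Sigma\to\T^2$ is isomorphic to $\T^2\times\Sph^2$;
\item the limit set of the geodesic flow of $\tilde\Sigma$ is all of
$S\tilde\Sigma$; and
\item the topological entropy of $\varphi|S\Sigma$ is zero.
\end{enumerate}
\end{thm}

The difficult assertion is the second half of part 1. In~\cite{Bu06} it is
proved by comparing two families of invariant tori. One is supplied by
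Ta\u{\i}manov's theorem. The other consists of tori on which the flow is
minimal, as is seen from the action-angle variables of~\cite{Bu00}. Here both
are replaced by one observation. The Poisson bracket of a first integral with
the multi-valued position on $\T^2$ is single-valued, so it is bounded along
each orbit. Along an orbit with no angular momentum in the fibre it is also a
polynomial in time, so it is constant.

This leads to a stronger statement. Let $H$ be the hamiltonian of $\g$, let $K$
be its vertical part, and let $c$ be $k$ times the momentum of the
$\SO_2$-action on the fibres.

\begin{thm}\label{thm:b}
If $F$ is a real-analytic first integral of $\varphi$ on the complement of the
zero section of $T^*\Sigma$, then
$\dd F\wedge\dd H\wedge\dd K\wedge\dd c\equiv0$.
\end{thm}

Beyond calculus and the hamiltonian formalism, the proofs use only Poincar\'e's
recurrence theorem and the identity theorem for analytic functions.

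\medskip
\noindent{\em Remarks.}
(1) The smooth integrals in section~\ref{ssec:smooth} are Butler's, and so is
the conserved quantity that confines the orbits in
section~\ref{ssec:limit}; see~\cite{Bu00,Bu06}. Part 2, proved in~\cite{Bu06}
by obstruction theory, is obtained here from the familiar contraction of a
double turn in $\SO_3$. No argument for part 4 is written out in~\cite{Bu06};
the one below is the standard bound on entropy by Lipschitz constants.
(2) Two devices in the proof of Theorem~\ref{thm:b} go back to
Poincar\'e~\cite[Chapters IV--V]{Po}. One is that a first integral yields a
solution of the variational equations; Ziglin's method~\cite{Zi} starts from
the same point. The other is repeated division of an integral by a small
parameter, which here is $c$.
(3) The closest precedent for Theorem~\ref{thm:b} appears to be due to Glutsyuk
and Sachkov~\cite{GS}. For the sub-riemannian geodesic flow of the Heisenberg
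nilmanifold, they show that an analytic integral on an energy level is constant
on each level of the central momentum. They too work near the zero level of that
momentum, but by means of complex-analytic sets.
(4) The recent preprints~\cite{CJ,LLZ} show that real-analytically integrable
geodesic flows have zero entropy. By part 1, this does not apply to $\varphi$.
(5) The further results of~\cite{Bu06}, on semisimplicity and geometric
simplicity, are not considered here.

\section{The bundle $\Sigma$}\label{sec:top}

{\em Notation}: $R_s$ is the rotation of $\Sph^2$ through the angle $2\pi s$
about the polar axis, and also its lift to $T^*\Sph^2$. The vector field on
$\Sph^2$ that generates $R_s$ is $Z$.
\medskip

As in~\cite{Bu06}, write $E_1=\Gamma\backslash N$, where $N$ is the group of
matrices
\[
\begin{pmatrix}1&x&s/k\\0&1&y\\0&0&1\end{pmatrix},\qquad x,y,s\in\R,
\]
and $\Gamma$ is the subgroup with $x,y,s\in\Z$. An element $(m,n,l)\in\Gamma$
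sends $(x,y,s)$ to $(x+m,y+n,s+l+kmy)$. The manifold $\Sigma$ is the quotient of
$E_1\times\Sph^2$ by the action $(s,\xi)\mapsto(s+\theta,R_{-\theta}\xi)$. On
$N\times\Sph^2$, the orbits of this action are the fibres of the map
\[
\rho(x,y,s,\xi)=(x,y,R_s\xi).
\]
Hence $\Sigma$ is the quotient of $\tilde\Sigma=\R^2\times\Sph^2$ by the deck
transformations
\begin{equation}\label{eq:deck}
(x,y,\xi)\mapsto(x+m,\,y+n,\,R_{kmy}\xi),\qquad m,n\in\Z.
\end{equation}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:a}]
By~\eqref{eq:deck}, $\Sigma$ is $[0,1]\times\R/\Z\times\Sph^2$ with $(0,y,\xi)$
glued to $(1,y,R_{ky}\xi)$. Let $J_x$, $0\le x\le1$, be a smooth path in
$\SO_3$, constant near its ends, from the identity to a half-turn about an
equatorial axis. Put
\[
A(x,y)=R_{ky/2}\,J_x\,R_{-ky/2}\,J_x^{-1}.
\]
Since $k$ is even, $A$ has period $1$ in $y$. It is the identity near $x=0$, and
it is $R_{ky}$ near $x=1$ because $J_1R_{-s}J_1^{-1}=R_s$. So
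$(x,y,\xi)\mapsto(x,y,A(x,y)\xi)$ induces a bundle isomorphism
$\T^2\times\Sph^2\to\Sigma$.
\end{proof}

From now on $k$ may be any non-zero integer.

\section{The metrics and their integrals}

\subsection{The hamiltonian}\label{ssec:ham}

Write a covector on $\tilde\Sigma$ as $(x,y,p_x,p_y,\eta)$ with
$\eta\in T^*\Sph^2$, and let $|\eta|$ be the norm of the unit round metric. Fix
$\lambda\ge0$ and define
\begin{gather*}
c=k\,\eta(Z),\qquad a=p_x,\qquad b=p_y+xc,\\
K=\tfrac12\left(|\eta|^2+\lambda\,\eta(Z)^2\right),\qquad
H=\tfrac12(a^2+b^2)+K.
\end{gather*}

Butler's metric on $N$ has the left-invariant orthonormal frame $\partial_x$,
$\partial_y+kx\partial_s$, $\partial_s$, which $\rho$ maps to $\partial_x$,
$\partial_y+kxZ$, $Z$. For a submersion metric, the norm of a covector is the
norm of its pull-back. So the metric $\g$ of~\cite[section 3.3]{Bu06} has
hamiltonian $H$ with $\lambda=1$. The value $\lambda=0$ gives the metric with
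round fibres described in the introduction of~\cite{Bu06}. The proofs below hold
for every $\lambda\geq0$.

Put $z=x+iy$ and $w=a+ib$. Then $(z,w,\eta)$ identifies $T^*\tilde\Sigma$ with
$\C\times\C\times T^*\Sph^2$. The maps~\eqref{eq:deck} preserve $\partial_x$ and
$\partial_y+kxZ$, so they act on covectors by
\begin{equation}\label{eq:deck2}
(z,w,\eta)\mapsto(z+m+in,\,w,\,R_{kmy}\eta).
\end{equation}
Thus $w,c,K,H$ are real-analytic functions on $T^*\Sigma$, while $z$ is defined
there modulo $\Z+i\Z$.

The functions $K$ and $c$ depend on $\eta$ alone, and they Poisson commute
because $K$ is rotation invariant. Up to antisymmetry, the only non-zero
brackets among $x,y,a,b,c,K$ are therefore
\begin{equation}\label{eq:br}
\{x,a\}=\{y,b\}=1,\qquad \{b,a\}=c.
\end{equation}
Hamilton's equations $\dot u=\{u,H\}$ give
\begin{equation}\label{eq:motion}
\dot z=w,\qquad \dot w=icw,\qquad \dot c=\dot K=0.
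\end{equation}
So $z$ moves like a charge in a constant magnetic field of strength $c$. If
$c\ne0$, it runs around a circle whose centre
\[
\zeta=\zeta_1+i\zeta_2=z+iw/c
\]
is a first integral on $\{c\neq0\}\subset T^*\tilde\Sigma$.

\subsection{Smooth integrability}\label{ssec:smooth}

A hamiltonian flow on an $8$-manifold is {\em non-commutatively integrable} if,
for some $r\le4$, it has $8-r$ first integrals which are independent on an open
dense set and of which $r$ Poisson commute with all. It is {\em completely
integrable} if this holds with $r=4$.

By~\eqref{eq:deck2}, deck transformations change $\zeta_1,\zeta_2$ by integers.
Hence
\[
f_j=e^{-1/c^2}\sin2\pi\zeta_j\qquad(j=1,2),
\]
extended by zero to $\{c=0\}$, are first integrals on $T^*\Sigma$. They are
smooth, since near $\{c=0\}$ each derivative of $\sin2\pi\zeta_j$ grows at most
like a power of $1/|c|$. By~\eqref{eq:br} and~\eqref{eq:motion}, each of $H,K,c$
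commutes with all of $H,K,c,f_1,f_2$.

On $\{c\ne0\}$ use $(\zeta,w,\eta)$ as coordinates. There
$\dd H\wedge\dd K\wedge\dd c\wedge\dd f_1\wedge\dd f_2$ equals
\[
2\pi^2e^{-2/c^2}\cos(2\pi\zeta_1)\cos(2\pi\zeta_2)\;
\dd|w|^2\wedge\dd K\wedge\dd c\wedge\dd\zeta_1\wedge\dd\zeta_2 .
\]
Differentiation along the fibres of $T^*\Sph^2$ shows that
$\dd K\wedge\dd c\ne0$ when $Z$ and the vector dual to $\eta$ are linearly
independent. So the five integrals are independent on an open dense set of full
measure. They make $\varphi$ non-commutatively integrable with $r=3$, and
$H,K,c,f_1$ make it completely integrable. This is the first half of part 1.

\subsection{The limit set}\label{ssec:limit}

A point is {\em recurrent} if it lies in its own $\alpha$- and $\omega$-limit
sets, and the {\em limit set} of a flow is the smallest closed set that contains
every recurrent point. For $j=1,2,\dots$, the set
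\[
V_j=\{|c|>1/j,\ |\zeta|<j\}\subset S\tilde\Sigma
\]
is open and invariant. On it $|w|\le1$, so $|z|<2j$. Thus $V_j$ is relatively
compact and has finite Liouville measure. By Poincar\'e's recurrence theorem,
almost every point of $V_j$ is recurrent. The union of the $V_j$ is
$\{c\ne0\}$, which is dense in $S\tilde\Sigma$. Part 3 follows.

\subsection{Real-analytic non-integrability}\label{ssec:analytic}

Let
\[
U=\{w\ne0,\ \eta\ne0\}\subset T^*\Sigma,\qquad U_0=U\cap\{c=0\}.
\]
The set $U$ is open, dense and connected. It is the union of the compact
invariant sets on which $|w|$ and $K$ take given positive values. The flow of
$c$ is $\eta\mapsto R_{kt}\eta$, and no non-zero covector is stationary under
it. So $\dd c\ne0$ on $U$.

\begin{lem}\label{lem:key}
If $F$ is a smooth first integral on $U$, then there is a smooth function $h$ on
$(0,\infty)^2$ such that $F=h(|w|,K)$ on $U_0$.
\end{lem}

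\begin{proof}
Write $u'=\{u,F\}$. The branches of $z$ differ by constants, so $z'$ is a
single-valued smooth function on $U$. It is therefore bounded on each orbit.
Since $H'=0$, the Jacobi identity shows that $u\mapsto u'$ commutes with
$\dd/\dd t$. Applied to~\eqref{eq:motion}, this gives
\[
\frac{\dd z'}{\dd t}=w',\qquad
\frac{\dd w'}{\dd t}=icw'+ic'w,\qquad
\frac{\dd c'}{\dd t}=0 .
\]
Along an orbit in $U_0$, $c=0$ and $w$ is a non-zero constant, so
\[
z'(t)=z'(0)+w'(0)\,t+\tfrac12\,ic'w\,t^2 .
\]
A bounded polynomial is constant. Hence $a'=b'=c'=0$ on $U_0$, and also
$K'=H'-aa'-bb'=0$ there.

It follows that $F|U_0$ is invariant under the hamiltonian flows of $a,b,c$ and
$K$. By~\eqref{eq:br}, these flows preserve $U_0$ and the values of $w$ and $K$
on it. Moreover, they join any two points of $U_0$ with the same $w$ and $K$.
Indeed, the flows of $a$ and $b$ make the two values of $z$ agree. Since $c=0$,
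the flow of $K$ then carries each $\eta$ along a meridian to the north pole.
There the flow of $c$ turns one covector into the other. Therefore
$F=G(w,K)$ on $U_0$, where
\[
G(w,K)=F\bigl(0,w,\sqrt{2K}\,\eta_0\bigr)
\]
and $\eta_0$ is a unit covector at the north pole. This function $G$ is smooth.

It remains to see that $G$ does not depend on the argument of $w$. Fix $w\neq0$,
$K>0$ and $\alpha\in\R$. Choose points $P_j\in U$ with these values of $w$ and
$K$, and with $0\ne c_j=c(P_j)\to0$. By~\eqref{eq:motion}, the values at
$Q_j=\varphi_{\alpha/c_j}(P_j)$ are $e^{i\alpha}w$, $K$ and $c_j$. Both sequences
lie in a compact subset of $U$, so along a subsequence they converge to points
of $U_0$. Since $F(P_j)=F(Q_j)$, we get $G(w,K)=G(e^{i\alpha}w,K)$. So $h$ may be
taken to be the restriction of $G$ to real positive $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Let $\Omega=\dd H\wedge\dd K\wedge\dd c$. By Lemma~\ref{lem:key}, $F-h(|w|,K)$
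vanishes on the regular level $U_0$ of $c$. So
\[
F=h(|w|,K)+cF_1
\]
with $F_1$ smooth on $U$. The bracket $\{F_1,H\}$ vanishes where $c\ne0$, hence
on all of $U$. Since $|w|^2=2(H-K)$, we have
$\dd F\wedge\Omega=c\,\dd F_1\wedge\Omega$. Now repeat the argument with $F_1$ in
place of $F$. For every $n$ it yields a smooth first integral $F_n$ on $U$ with
\[
\dd F\wedge\Omega=c^n\,\dd F_n\wedge\Omega .
\]
Thus the real-analytic form $\dd F\wedge\Omega$ vanishes to infinite order on
$U_0$. As $U$ is connected and dense, the form vanishes identically.
\end{proof}

\begin{proof}[End of the proof of part 1 of Theorem~\ref{thm:a}]
By section~\ref{ssec:smooth}, $\Omega\ne0$ on an open dense set. On this set,
Theorem~\ref{thm:b} puts the differential of every real-analytic first integral
in the span of $\dd H,\dd K,\dd c$. So any four real-analytic first integrals
are everywhere dependent. Integrability, in either sense, requires at least four
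independent ones.
\end{proof}

\noindent{\em Remark.} The conclusion is the same if integrability is defined on
$S\Sigma$, where it requires at least three independent integrals. If these were
real-analytic, then their homogeneous extensions of degree $0$, together with
$H$, would be four independent real-analytic integrals off the zero section.

\section{Entropy}

Identify $T^*\Sph^2$ with $\{(\xi,p)\in\R^3\times\R^3:|\xi|=1,\ p\perp\xi\}$ and
measure derivatives on $T^*\tilde\Sigma\subset\C^2\times\R^6$ in the euclidean
metric. The geodesic flow of the round sphere is
\[
\psi_t(\xi,p)=(e^{tL}\xi,\,e^{tL}p),\qquad L=p\,\xi^{\top}-\xi\,p^{\top}.
\]
On skew-symmetric matrices $L\mapsto e^{tL}$ is $|t|$-Lipschitz. So
$\dd\psi_t=O(1+|t|)$ on $\{|p|\le1\}$.

Hamilton's equation for $\eta$ is $\dot\eta=X_K+xb\,X_c$, where $X_K$ and $X_c$
are the hamiltonian vector fields of $K$ and $c$ on $T^*\Sph^2$. Since $\psi_t$
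commutes with rotations, the geodesic flow of $\tilde\Sigma$ is
\begin{gather*}
w(t)=e^{ict}w,\qquad z(t)=z+\int_0^tw(s)\,\dd s,\qquad
\eta(t)=R_{\theta(t)}\psi_t\eta,\\
\text{where}\quad
\theta(t)=\lambda\,\eta(Z)\,t+k\int_0^tx(s)\,b(s)\,\dd s .
\end{gather*}

Let $D$ be the compact set $\{0\le x,y\le1\}\subset S\tilde\Sigma$, which
projects onto $S\Sigma$. Take the initial point in $D$, and let $0\le t\le T$
with $T\ge1$. Then $|w(t)|\le1$ and $z(t)=O(T)$. The formulas above show in turn
that, uniformly in the initial point, the derivatives with respect to it satisfy
\[
\dd w(t)=O(T),\quad \dd z(t)=O(T^2),\quad
\dd\theta(t)=O(T^3),\quad \dd\eta(t)=O(T^3).
\]
A deck transformation~\eqref{eq:deck2} that returns the endpoint to $D$ has
$m=O(T)$, so its derivative is $O(T)$. On $D$, the euclidean metric is
comparable with the lift of a fixed riemannian metric on $S\Sigma$. Therefore
there is a constant $C$ such that $\varphi_t$ is $CT^4$-Lipschitz on $S\Sigma$
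for all $0\le t\le T$.

Fix $\varepsilon>0$. The compact $7$-manifold $S\Sigma$ has an
$\varepsilon/(CT^4)$-dense subset with $O(T^{28})$ points. Every orbit stays
within $\varepsilon$ of the orbit of one of these points for $0\le t\le T$. So
the least size of a $(T,\varepsilon)$-spanning set grows at most polynomially in
$T$, and the topological entropy is zero. This is part 4, and the proof of
Theorem~\ref{thm:a} is complete.

\begin{thebibliography}{9}

\bibitem{Bu00}
L.~T. Butler,
\emph{New examples of integrable geodesic flows},
Asian J. Math. \textbf{4} (2000), 515--526.

\bibitem{Bu06}
L.~T. Butler,
\emph{Geometry and real-analytic integrability},
Regul. Chaotic Dyn. \textbf{11} (2006), no.~3, 363--369; arXiv:1710.01279.

\bibitem{CJ}
X.~Chen and X.~Jiang,
\emph{A proof of the analytic entropy conjecture},
preprint (2026), arXiv:2610.14065.

\bibitem{GS}
A.~Glutsyuk and Yu.~Sachkov,
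\emph{Sub-Riemannian geodesics on the Heisenberg 3D nil-manifold},
arXiv:2406.16065.

\bibitem{LLZ}
F.~Liu, X.~Liu and X.~Zhang,
\emph{Analytic Liouville integrable geodesic flow has zero entropy},
preprint (2026), arXiv:2610.16640.

\bibitem{Po}
H.~Poincar\'e,
\emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, vol.~I,
Gauthier-Villars, Paris, 1892.

\bibitem{Tai}
I.~A. Ta\u{\i}manov,
\emph{Topological obstructions to integrability of geodesic flows on
non-simply-connected manifolds},
Math. USSR-Izv. \textbf{30} (1988), no.~2, 403--409.

\bibitem{Zi}
S.~L. Ziglin,
\emph{Branching of solutions and nonexistence of first integrals in Hamiltonian
mechanics.~I},
Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\end{thebibliography}

\end{document}
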